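# Instance-Optimality of the Empirical Measure under Wasserstein and Hölder IPM Losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much an estimator of a distribution can gain from being told the density in advance, up to a factor of two. Under Wasserstein loss, the gain is at most a constant. For every $p\in[1,\infty)$, every distribution $P$ on $\mathbb R^D$ with a finite $p$th moment, and every sample size, the $W_p$ error of the empirical measure is at most $C_pD$ times the minimax risk over distributions whose density relative to $P$ lies in $[1/2,2]$. Earlier guarantees of this kind concerned $W_1$ on bounded sets and lost polylogarithmic factors in both error and sample size. Feldman, McMillan, Sivakumar and Talwar asked whether such factors can be removed, and we settle the non-private case of their question. The factor $D$ is sharp for the empirical measure when $p\le2$, and under $W_1$ no estimator has a dimension-free factor. The guarantee extends to doubling metric spaces and to Hölder integral probability metrics of every order.

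## 1 Introduction

We consider distribution estimation with performance judged separately at each distribution. Let $X_1,\dots,X_n$ be IID samples from an unknown distribution $P$ on a metric space, and let $d$ be a loss, such as a Wasserstein distance or an integral probability metric (IPM). An estimator that knows nothing about $P$ is compared with one that may be designed for the neighborhood

$$\mathcal N(P):=\{Q \text{ a probability measure}:\ P/2\le Q\le 2P\}.\tag{$*$}$$

The second estimator knows the support of $P$, its clusters, its tails, and its density to within a factor of two. The first is called *instance-optimal* if, at every $P$, it is within a constant factor of the second. This benchmark is due to Feldman, McMillan, Sivakumar and Talwar [10]. It is of interest for two reasons.

1. Worst-case rates such as $n^{-1/D}$ say little about a particular distribution. The empirical measure $P_n=\frac1n\sum_i\delta_{X_i}$ is known to converge faster when $P$ is clustered or low-dimensional [27]. Instance-optimality asks whether some other estimator could exploit such structure better.

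2. Minimax optimality is usually proved by computing an upper and a lower rate for each class, and logarithmic gaps tend to remain at critical parameters. Comparing the two risks at each $P$ proves optimality over many classes at once, without computing either rate.

## 2 Set up and Notation

Throughout, $(\mathcal X,\rho)$ is a Polish metric space, $B(x,r)$ is a closed ball, and $\mathcal P_p$ is the set of distributions with a finite $p$th moment. We write $\|Z\|_p=(\mathbb E|Z|^p)^{1/p}$, and $|\sigma|$ for the variation of a signed measure $\sigma$. The symbols $\epsilon_i$ denote independent uniform signs. Constants $C,c$ are universal unless stated otherwise, and $C_p$ depends only on $p$.

### 2.1 Losses and Decomposable Spaces

For $p\in[1,\infty)$ and finite measures $\mu,\nu$ of equal mass, $W_p^p(\mu,\nu)$ is the infimum of $\int\rho^p\,d\pi$ over couplings $\pi$ of $\mu$ and $\nu$.

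For $\gamma>0$, let $\ell=\lceil\gamma\rceil-1$. Let $\mathcal F_\gamma$ consist of the functions on $[0,1]^D$ whose partial derivatives of order at most $\ell$ are bounded by $1$, and whose derivatives of order $\ell$ are $(\gamma-\ell)$-Hölder with constant $1$. The *Hölder IPM* is
$$d_\gamma(\mu,\nu)=\sup_{f\in\mathcal F_\gamma}\Big|\int f\,d(\mu-\nu)\Big|.$$
The loss $d$ is either $W_p$ or $d_\gamma$. In the second case we set $p=1$.

The geometry of $\mathcal X$ enters through one standard parameter.

**Definition 1.** For $\beta\ge1$, the space $\mathcal X$ is *$\beta$-decomposable* if, for every finite $S\subseteq\mathcal X$ and $\Delta>0$, there is a random partition of $S$ into sets of diameter at most $\Delta$ with the following property. For each $x\in S$, the set $B(x,\Delta/\beta)\cap S$ lies in a single part with probability at least $1/2$.

If every ball is covered by $\lambda$ balls of half its radius, one can take $\beta=C\log(2\lambda)$ [13]. This gives $\beta=CD$ for every $D$-dimensional normed space and $\beta=C\log(2k)$ for every $k$-point space. Planar graph metrics have $\beta=C$ [15].

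### 2.2 Formal Problem Statement

As in [10], the *local minimax risk* at $P\in\mathcal P_p$ is

$$M_n(P):=\inf\Big\{r>0:\ \exists\,\hat Q\ \ \forall Q\in\mathcal N(P),\ \ \Pr_{X_{1:n}\sim Q^n}\big[d(\hat Q,Q)\le r\big]\ge\tfrac34\Big\}.$$

Here $\hat Q$ may be randomized and may depend on $P$. By Markov's inequality, $M_n(P)$ is at most four times the local minimax *expected* loss, so our lower bounds apply to that quantity too. An estimator $\hat P$ is *$\kappa$-instance-optimal* if $\mathbb E\,d(\hat P,P)\le\kappa M_n(P)$ for all $P$ and $n$. For the empirical measure we bound the larger quantity
$$\mathcal E_n(P):=\|d(P_n,P)\|_p .$$

## 3 Related Work

**Instance-optimal estimation.** The closest work is [10], which treats $W_1$ and focuses on differentially private estimators. Using random tree embeddings, it obtains a factor $(\log n)^{O(1)}$ on $[0,1]^2$ and a factor $(\log k\cdot\log n)^{O(1)}$ on $k$-point spaces, against competitors limited to $n/\mathrm{polylog}\,n$ samples. Higher-dimensional cubes are handled by discretization, at an additive cost. On the line, it obtains polylogarithmic guarantees for a smaller, two-point neighborhood. Its authors leave open the removal of the polylogarithmic factors and better guarantees in higher dimensions. We obtain both for the neighborhood $(*)$ when there is no privacy constraint. For the related problem of identity testing, nearly instance-optimal bounds appear in [7].

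**Rates over classes of distributions.** The convergence of $P_n$ has been studied at length under $W_p$ [1, 8, 11, 19, 27] and under $d_\gamma$ [22]. Minimax lower bounds in terms of packing numbers and moments are given in [23]. Over classes of smooth densities, other estimators can converge faster than $P_n$ [21, 24, 26]. This is consistent with our results, because $\mathcal N(P)$ imposes no smoothness on $dQ/dP$.

The following special cases show how our results bear on known ones.

1. **Finite spaces.** The factor $(\log k\cdot\log n)^{O(1)}$ becomes $O(\log k)$, with no loss in sample size. No estimator has a better factor in general.
2. **Matching lower bounds.** Every lower bound for $P_n$ becomes a lower bound for all estimators on $\mathcal N(P)$. Examples are $\sqrt{\log n/n}$ for $W_1$ on the uniform square [1] and $(\log n)/\sqrt n$ for $W_2$ at the planar Gaussian [25].
3. **Moment classes.** On $\mathbb R^D$ with a bounded $q$th moment, the bounds of [23] leave logarithmic gaps in the boundary cases $D=2p$ and $q=2p$. Corollary 6 shows that $P_n$ is minimax optimal up to a constant in these cases as well.

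## 4 Main Results

We make three contributions.

1. On every $\beta$-decomposable space, $P_n$ is $C_p\beta$-instance-optimal under $W_p$ (Corollary 5).
2. On $[0,1]^D$, it is instance-optimal under $d_\gamma$ for every $\gamma>0$ (Theorem 7).
3. The linear dependence on $\beta$ cannot be improved in general (Theorem 8).

### 4.1 Local Minimax Risk under Wasserstein Losses

The lower and upper bounds meet at the following quantity.

**Definition 2.** An *$n$-cube at $P$* is a finite family $(\sigma_i)$ of signed measures such that
$$\sigma_i(\mathcal X)=0,\qquad |\sigma_i|(\mathcal X)\le\frac1{2n},\qquad \sum_i|\sigma_i|\le \frac P2 .$$
Write $P_\epsilon=P+\sum_i\epsilon_i\sigma_i$. Let $H_n(P)$ be the supremum of $\|d(P_\epsilon,P)\|_p$ over all $n$-cubes at $P$.

**Theorem 3 (Lower Bound).** For either loss, every $P\in\mathcal P_p$ and every $n$,
$$H_n(P)\le C_p\,M_n(P).$$

**Theorem 4 (Upper Bound).** If $d=W_p$ and $\mathcal X$ is $\beta$-decomposable, then for every $P\in\mathcal P_p$ and every $n$,
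$$\mathcal E_n(P)\le C_p\,\beta\,H_n(P).$$

To prove Theorem 4, we spread each sample point over the first cell of a hierarchy that is not overcrowded. After symmetrization, the spread-out sample is itself a cube. A second cube, built from random partitions, pays for the spreading. Overcrowding at level $k$ has probability of order $e^{-2^k}$, so the sum over levels costs only a constant.

**Corollary 5 (Instance-Optimality).** Under the assumptions of Theorem 4,
$$\tfrac14M_n(P)\ \le\ \sup_{Q\in\mathcal N(P)}\mathcal E_n(Q)\ \le\ C_p\,\beta\,M_n(P).$$

The next corollary covers arbitrary combinations of moment, tail and support constraints.

**Corollary 6.** Let $\mathcal X$ be $\beta$-decomposable. Let $\mathcal G$ be any family of measurable functions $\mathcal X\to[0,\infty]$ vanishing at a common point $x_0$, and put $\mathcal P=\{P\in\mathcal P_p:\int g\,dP\le1\text{ for all }g\in\mathcal G\}$. Then, for every $n$,
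$$\sup_{P\in\mathcal P}\|W_p(P_n,P)\|_p\le C_p\,\beta\,\inf_{\hat P}\sup_{P\in\mathcal P}\mathbb E\,W_p(\hat P,P).$$

### 4.2 Local Minimax Risk under Hölder IPMs

For $\gamma>1$, spreading a point over a cell is too costly unless its low-order moments are preserved. A different construction gives the same conclusion.

**Theorem 7.** Let $d=d_\gamma$ with $\gamma>0$. For every distribution $P$ on $[0,1]^D$ and every $n$,
$$\sup_{Q\in\mathcal N(P)}\mathbb E\,d_\gamma(Q_n,Q)\le C_{D,\gamma}\,M_n(P).$$

### 4.3 Dependence on the Dimension

**Theorem 8.** In (a) and (b), $\mathbb R^D$ carries the Euclidean metric.

(a) Let $D\ge3$, $d=W_p$ with $p\in[1,2]$, and let $P$ be uniform on $[0,1]^D$. For all large $n$, every distribution $\nu$ supported on at most $n$ points satisfies $W_p(\nu,P)\ge\frac D{30}M_n(P)$.

(b) Let $d=W_1$ and $n\le D/4$. For every estimator $\hat P$ there is a $P$ on $\mathbb R^D$ with $M_n(P)\le1$ and $\mathbb E\,W_1(\hat P,P)\ge\frac18\sqrt{\lfloor D/4\rfloor}$.

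(c) Let $d=W_1$ and $n=1$. For infinitely many $k$ there is a $k$-point space on which every estimator $\hat P$ admits a $P$ with $M_1(P)\le C$ and $\mathbb E\,W_1(\hat P,P)\ge c\log k$.

## 5 Discussion of Results

**Role of the dimension.** In Euclidean space, for $p\le2$, the best instance-optimality factor of $P_n$ is of exact order $D$. On $k$-point spaces under $W_1$, the best factor of any estimator is of worst-case order $\log k$. By Dvoretzky's theorem [9], every infinite-dimensional Banach space contains 2-isomorphic copies of all finite-dimensional Euclidean spaces, and the proof of (b) applies inside these copies. Thus a separable Banach space admits an instance-optimal estimator under $W_1$ if and only if it is finite-dimensional.

**Role of the neighborhood.** The constant $2$ in $(*)$ is immaterial. Replacing it by $1+\delta$, for $\delta\in(0,1]$, multiplies the constant in Theorem 3 by at most $C/\delta$. To see this, replace $\sigma_i/40$ by $\delta\sigma_i/40$ in Appendix B.

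**Conclusions.** In fixed dimension, knowing the density up to a constant factor improves on the empirical measure by at most a constant factor. We do not address the private version of the question in [10]. We also do not determine the best factor over *all* estimators under $W_1$ in Euclidean $\mathbb R^D$; our bounds place it between $c\sqrt D$ and $CD$.

## Appendix A: Technical Definitions and Lemmas

We use the triangle inequality for $W_p$, together with
$$W_p^p(s\mu,s\nu)=sW_p^p(\mu,\nu),\qquad W_p^p(\mu+\mu',\nu+\nu')\le W_p^p(\mu,\nu)+W_p^p(\mu',\nu').\tag{1}$$
In particular, $W_p^p$ is jointly convex.

For a seminorm and $Z=\|\sum_i\epsilon_iv_i\|$, we use three standard facts:

- $\mathbb EZ^2\le2(\mathbb EZ)^2$ [17]. Hence an average $\bar\epsilon$ of $L$ signs has $\mathbb E|\bar\epsilon|\ge(2L)^{-1/2}$.
- Kahane's inequality: $\|Z\|_p\le C_p\mathbb EZ$ [18].
- The contraction principle: $\mathbb E\|\sum_i a_i\epsilon_iv_i\|\le\mathbb EZ$ if all $|a_i|\le1$ [18].

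The first lemma substitutes for the translation invariance that $W_p$ lacks.

**Lemma 9.** Let $\nu_0,\nu_1\ge P/2$ have equal mass. Let $\mu_0,\mu_1$ be nonnegative with $\mu_0\le2P$ and $\nu_1-\nu_0=s(\mu_1-\mu_0)$, where $s>0$. Then $d(\nu_0,\nu_1)\le(1+4s)\,d(\mu_0,\mu_1)$.

*Proof.* This is immediate for $d_\gamma$. For $W_p$, divide the segment from $\nu_0$ to $\nu_1$ into $L=\lceil4s\rceil$ equal steps. Every measure on the segment dominates $P/2\ge(s/L)\mu_0$, and a step replaces $(s/L)\mu_0$ by $(s/L)\mu_1$. By (1), each step has length at most $W_p(\mu_0,\mu_1)$. ∎

An inequality of the next type appears, for $p=2$, in [12].

**Lemma 10.** For $\mu,P\in\mathcal P_p$, we have $W_p(\mu,P)\le2p\,W_p(P+\mu,2P)$.

*Proof.* Let $\mu_k=(1-2^{-k})\mu+2^{-k}P$, so that $\mu_0=P$ and $\mu_k\to\mu$ in $W_p$. Passing from $\mu_k$ to $\mu_{k+1}$ replaces $2^{-k-1}(2P)$ by $2^{-k-1}(P+\mu)$. Apply (1) and $\sum_{k\ge0}2^{-(k+1)/p}=(2^{1/p}-1)^{-1}\le2p$. ∎

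**Lemma 11.** For either loss, an inequality $\mathcal E_n\le\kappa H_n$ that holds at all finitely supported distributions holds at all $P\in\mathcal P_p$.

*Proof.* Take a measurable map $T$ with finite range and $\|\rho(x,Tx)\|_{L^p(P)}\le\eta$, and let $P'=T_\#P$. Then $\mathcal E_n(P)\le\mathcal E_n(P')+2\eta$. A cube $(h_iP')$ at $P'$ lifts to the cube $((h_i\circ T)P)$ at $P$, with $T_\#P_\epsilon=P'_\epsilon$. Since $P_\epsilon\le2P$, this gives $H_n(P')\le H_n(P)+3\eta$. Let $\eta\to0$. For $d_\gamma$, argue in the same way with $T$ uniformly close to the identity, using the equicontinuity of $\mathcal F_\gamma$. ∎

In the rest of this appendix, $P$ has finite support $S$. For $t\in(0,1)$, define the radius function of [6],
$$r_t(x)=\min\{r\ge0:P(B(x,r))\ge t\}.$$
It is $1$-Lipschitz in $x$ and nondecreasing in $t$.

Given an integer $L\ge2$, put $t_k=\min\{L^k/n,\,3/4\}$, and let $k^*$ be the first $k\ge0$ with $t_k=3/4$. Note that $\lceil nt_k\rceil\le L^k$. The following lemma iterates the density nets of [5].

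**Lemma 12 (Nested Cells).** There are maps $T_0,\dots,T_{k^*}:S\to S$, each a function of the previous one, such that
$$\rho(x,T_kx)\le7^{k+1}r_{t_k}(x)\qquad(x\in S)$$
and every nonempty fiber of $T_k$ has mass at least $t_k$.

We call these fibers the *cells of level $k$*. They are nested, and $S$ is the only cell of level $k^*$.

*Proof.* First let $\nu$ be any finitely supported distribution, with radius function $r^\nu$ at mass $t$. Scan its support in nondecreasing order of $r^\nu$. Select a point $z$ if its distance to every previously selected point exceeds $2r^\nu(z)$. Let $G$ send each point to a nearest selected point. Then $\rho(x,Gx)\le2r^\nu(x)$. Distinct selected points satisfy $\rho(z,z')>2\max\{r^\nu(z),r^\nu(z')\}$, so the fiber over $z$ contains all support points in $B(z,r^\nu(z))$. It therefore has mass at least $t$.

Let $T_{-1}$ be the identity. Define $T_k=G\circ T_{k-1}$, where $G$ is built from $\nu=(T_{k-1})_\#P$ and $t=t_k$. Suppose $\rho(y,T_{k-1}y)\le\Lambda_{k-1}r_{t_k}(y)$ for all $y$, and write $r=r_{t_k}(x)$. Each $y\in B(x,r)\cap S$ has $r_{t_k}(y)\le2r$, so
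$$\rho(T_{k-1}x,T_{k-1}y)\le(3\Lambda_{k-1}+1)r.$$
Hence $r^\nu(T_{k-1}x)\le(3\Lambda_{k-1}+1)r$, and we may take $\Lambda_k=7\Lambda_{k-1}+2$. Starting from $\Lambda_{-1}=0$ gives $\Lambda_k\le7^{k+1}$. ∎

The last lemma tests a sign perturbation against a function carrying the same signs, as in the IPM lower bounds of [24, 26].

**Lemma 13.** Let $A_1,\dots,A_m\subseteq S$ be disjoint with $P(A_i)\le t\le3/4$, and let $g_i\ge0$ vanish on $S\setminus A_i$. There are an $n$-cube at $P$ and functions $\eta_i(\epsilon)\in\{-1,0,1\}$ such that $f_\epsilon=\sum_i\eta_ig_i$ satisfies
$$\mathbb E\int f_\epsilon\,d(P_\epsilon-P)\ge\frac1{16\sqrt{2\lceil nt\rceil}}\sum_i\int g_i\,dP .$$

*Proof.* Let $R=\lceil nt\rceil$. For each $i$, take $R$ copies of $\frac1{4R}(P|_{A_i}-P(A_i)P)$. These form an $n$-cube. Let $\bar\epsilon_i$ be the average of the signs attached to the copies for $i$, and let $\eta_i=\operatorname{sign}\bar\epsilon_i$. Cross terms have mean zero, so the expectation equals
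$$\tfrac14\sum_i\mathbb E|\bar\epsilon_i|\,(1-P(A_i))\int g_i\,dP .$$
Use $\mathbb E|\bar\epsilon_i|\ge(2R)^{-1/2}$ and $1-P(A_i)\ge1/4$. ∎

## Appendix B: Proof of the Lower Bound

The argument is a variant of Assouad's method [2] for a loss that does not split over coordinates. Fix $r>M_n(P)$ and an $n$-cube $(\sigma_1,\dots,\sigma_m)$.

**Boosting.** We use the median trick [20]. Run an estimator achieving $r$ on $40$ independent batches of size $n$. By Hoeffding's inequality, more than half of the estimates are within $r$ of the truth, except with probability $e^{-5}$. Return the first estimate that is within $2r$ of more than half of the estimates, or the first estimate if there is none. This estimator uses $40n$ samples. On $\mathcal N(P)$, its error is at most $3r$ with probability at least $1-e^{-5}$.

**Unobserved signs.** Put $\tau_i=\sigma_i/40$, $\theta(a)=\sum_ia_i\tau_i$ and $Q_\epsilon=P+\theta(\epsilon)\in\mathcal N(P)$. Write
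$$Q_\epsilon=\Big(P-\sum_i|\tau_i|\Big)+\sum_i\big(|\tau_i|+\epsilon_i\tau_i\big).$$
The components are nonnegative, and their masses do not depend on $\epsilon$. Generate each of the $40n$ samples by first choosing a component. Let $U$ be the set of indices $i$ never chosen. Then $U$ is independent of $\epsilon$, and
$$\Pr[i\in U]\ge1-40n|\tau_i|(\mathcal X)\ge1/2.$$

Let $\epsilon'$ be $\epsilon$ with the signs in $U$ reversed. The pairs $(\epsilon,\text{sample})$ and $(\epsilon',\text{sample})$ have the same law. Hence
$$\Pr[d(Q_\epsilon,Q_{\epsilon'})>6r]\le2e^{-5}<1/32.\tag{2}$$

**An auxiliary norm.** Define
$$K=\{a\in[-1,1]^m:\ d(P+\theta(a),P-\theta(a))\le30r\}.$$
The function $a\mapsto d(P+\theta(a),P-\theta(a))^p$ is finite, convex and even, and it vanishes at $0$. So $K$ is a symmetric convex neighborhood of $0$, and its gauge $\|\cdot\|_K$ is a norm. Since $Q_\epsilon-Q_{\epsilon'}=2\theta(\epsilon1_U)$, Lemma 9 with $s=1$ and (2) give $\Pr[\epsilon1_U\notin K]\le1/32$.

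Call $U$ *good* if $\Pr_\epsilon[\epsilon1_U\notin K]<1/8$. By Markov's inequality, $U$ is good with probability at least $3/4$. For fixed $U$, the variable $Z=\|\epsilon1_U\|_K$ satisfies $\mathbb EZ^2\le2(\mathbb EZ)^2$. If $\mathbb EZ>0$, the Paley–Zygmund inequality gives $\Pr[Z>\mathbb EZ/2]\ge1/8$. Therefore $\mathbb E_\epsilon Z\le2$ whenever $U$ is good.

Let $u_i=\Pr[i\in U,\ U\text{ good}]\ge1/4$. By contraction and Jensen's inequality,
$$\tfrac14\mathbb E\|\epsilon\|_K\le\mathbb E\|(u_i\epsilon_i)_i\|_K\le\mathbb E\big[1_{\{U\text{ good}\}}\|\epsilon1_U\|_K\big]\le2 .$$
Kahane's inequality then gives $(\mathbb E\|\epsilon\|_K^p)^{1/p}\le C_p$.

Finally, fix $\epsilon$, and let $t=2\|\epsilon\|_K$ and $a=\epsilon/t\in K$. Then
$$P_\epsilon-P=20t\,\big[(P+\theta(a))-(P-\theta(a))\big].$$
Lemma 9 yields $d(P_\epsilon,P)\le(1+80t)\,30r$. Taking $L^p$ norms proves Theorem 3. ∎

## Appendix C: Proof of the Upper Bound

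By Lemma 11, we may assume that $P$ has finite support $S$. Write $H_n=H_n(P)$.

### C.1 Cubes control the radius function

**Lemma 14.** For $t\le3/4$, we have $\|r_t\|_{L^p(P)}\le Cp\,\beta\sqrt{\lceil nt\rceil}\,H_n$.

*Proof.* We partition at the local scale $r=r_t$, as in the measured descent of [16]. Let $V$ be uniform on $[0,1]$, and for $l\in\mathbb Z$ put
$$S_l=\{x\in S:2^{l+V}\le r(x)<2^{l+1+V}\}.$$
Independently of $V$, draw a partition of $S$ from Definition 1 with $\Delta=2^{l-1}$, and intersect its parts with $S_l$. Call the resulting sets, over all $l$, *pieces*. A piece has diameter less than $r(x)$ for each of its points $x$, so its mass is less than $t$.

Let $w=r/(8\beta)$. For $x$ in a piece $A$, define $\psi(x)=\min\{w(x),\rho(x,S\setminus A)\}$. Where $r=0$, put $\psi=0$.

Fix $x$ with $r(x)>0$. On $B(x,w(x))$, the ratio $r/r(x)$ lies in $[7/8,9/8]$. So $B(x,w(x))\cap S$ lies in a single $S_l$ with probability at least $1-\log_2(9/7)>1/2$. In that case $w(x)<2^{l-1}/\beta$, so this set lies in a single piece with conditional probability at least $1/2$. Thus $\psi(x)=w(x)$ with probability at least $1/4$. We can therefore fix a realization for which
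$$\Psi:=\|\psi\|_{L^p(P)}\ge\frac{\|r\|_{L^p(P)}}{32\beta}.$$

Apply Lemma 13 to the pieces $A$ and the functions $\psi^p1_A$. Every resulting $f_\epsilon$ satisfies
$$|f_\epsilon(x)-f_\epsilon(y)|\le p\,\big(\psi(x)^{p-1}+\psi(y)^{p-1}\big)\rho(x,y).$$
Within a piece, this holds because $\psi$ is $1$-Lipschitz there. Otherwise, it holds because $\psi(x),\psi(y)\le\rho(x,y)$. Integrate against an optimal coupling of $P_\epsilon\le2P$ and $P$. Hölder's inequality gives
$$\int f_\epsilon\,d(P_\epsilon-P)\le3p\,\Psi^{p-1}W_p(P_\epsilon,P).$$
Lemma 13 now gives $\Psi\le48p\sqrt{2\lceil nt\rceil}\,H_n$. ∎

### C.2 Spreading the sample

**Lemma 15.** Let $Z_1,\dots,Z_{2n}$ be IID from $P$. There are probability measures $\mu_j$, given by one function of $Z_j$ and the unordered sample, such that
$$\sum_{j=1}^{2n}\mu_j\le32nP\qquad\text{and}\qquad\Gamma:=\|W_p(\delta_{Z_1},\mu_1)\|_p\le C_p\,\beta H_n .$$

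*Proof.* Use Lemma 12 with $L=2$, and let $A_k(x)$ be the level-$k$ cell containing $x$. Let $N(A)$ be the number of sample points in $A$. Call a cell *light* if $N(A)\le16nP(A)$. The top cell is light. Let $k_j$ be the least $k$ for which $A_k(Z_j)$ is light.

We construct the $\mu_j$ in increasing order of $k_j$, with $\mu_j$ supported in $A_{k_j}(Z_j)$. At level $k$, let
$$\tau=32nP-\sum_{j:\,k_j<k}\mu_j,$$
which is nonnegative by induction. Let $A$ be a light cell of level $k$. Since cells are nested, only sample points in $A$ have removed mass from $A$. Therefore
$$\tau(A)\ge32nP(A)-N(A)\ge16nP(A)\ge N(A).$$
For every $j$ with $Z_j\in A$ and $k_j=k$, set $\mu_j=\tau|_A/\tau(A)$. These measures sum to at most $\tau|_A$, which continues the induction. Each satisfies $\mu_j\le2P(\cdot\mid A)$.

Condition on $Z_1$. If $k_1=k\ge1$, then $A=A_{k-1}(Z_1)$ is not light. Its expected count per $n$ samples is $a=nP(A)\ge2^{k-1}\ge1$, and more than $15a$ of the other points fall in $A$. By Chernoff's bound, this has probability at most $e^{-15a+2(e-1)a}\le e^{-2^k}$. Hence $\Pr[k_1=k\mid Z_1]\le e^{1-2^k}$ for all $k\ge0$, and
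$$\Gamma^p\le2\sum_ke^{1-2^k}\iint\rho(x,y)^p\,P(dy\mid A_k(x))\,P(dx).$$
In the double integral, both $x$ and $y$ have law $P$, and $T_kx=T_ky$. So the integral is at most $(2\cdot7^{k+1}\|r_{t_k}\|_{L^p(P)})^p$. By Lemma 14 and $7\sqrt2<10$,
$$\Gamma^p\le(Cp\,\beta H_n)^p\sum_{k\ge0}10^{pk}e^{-2^k}.$$
The series converges. ∎

### C.3 Proof of Theorem 4

Let $P_n$ and $P_n'$ be the empirical measures of the two halves of $Z_1,\dots,Z_{2n}$. Put $\nu=\frac1n\sum_{j\le n}\mu_j$ and $\nu'=\frac1n\sum_{j\le n}\mu_{n+j}$. By Lemma 10, Jensen's inequality and (1),
$$\mathcal E_n(P)\le2p\,\|W_p(P+P_n,P+P_n')\|_p\le2p\big(2\Gamma+\|W_p(P+\nu,P+\nu')\|_p\big).$$

Exchange $Z_j$ and $Z_{n+j}$ whenever $\epsilon_j=-1$, with the signs independent of the sample. This preserves the law of $(\nu,\nu')$, and it turns $\nu-\nu'$ into
$$64\sum_j\epsilon_j\sigma_j,\qquad\text{where }\ \sigma_j=\frac{\mu_j-\mu_{n+j}}{64n}.$$
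Given the sample, $(\sigma_j)$ is an $n$-cube at $P$, by Lemma 15. Lemma 9 with $s=64$, comparing with the pair $(P,P_\epsilon)$, gives $\|W_p(P+\nu,P+\nu')\|_p\le257H_n$. Combining this with the bound on $\Gamma$ proves the theorem. ∎

### C.4 Proofs of the corollaries

*Proof of Corollary 5.* The first inequality is Markov's. For the second, let $Q\in\mathcal N(P)$. If $(\sigma_i)$ is an $n$-cube at $Q$, then $(\sigma_i/2)$ is an $n$-cube at $P$. Lemma 9, with $Q$ as reference measure and $s=2$, gives, for either loss,
$$H_n(Q)\le9H_n(P).\tag{3}$$
Apply Theorem 4 at $Q$ and Theorem 3 at $P$. ∎

*Proof of Corollary 6.* For $P\in\mathcal P$, put $P'=(P+\delta_{x_0})/2$. Then $\mathcal N(P')\subseteq\mathcal P$, so $M_n(P')$ is at most four times the minimax risk over $\mathcal P$. For probability measures $\mu,\nu$,
$$W_p^p(\mu,\nu)\le2^{p-1}W_p^p(\mu+\delta_{x_0},\nu+\delta_{x_0}).$$
Indeed, in any coupling on the right, the mass sent to the added atom can be forwarded directly to the destinations of the mass leaving that atom. If $(\sigma_i)$ is an $n$-cube at $P$, then $(\sigma_i/2)$ is one at $P'$. The last display and (1) therefore give $H_n(P)\le2H_n(P')$. Apply Theorem 4 at $P$ and Theorem 3 at $P'$. ∎

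## Appendix D: Proof of Theorem 7

In this appendix, constants depend on $D$ and $\gamma$. By Theorem 3, inequality (3) and Lemma 11, it suffices to prove $\mathcal E_n(P)\le CH_n$ for $P$ with finite support $S$.

Write $Pf=\int f\,dP$. For signed measures, define the seminorm
$$\|\mu\|=\sup_{f\in\mathcal F_\gamma}\Big|\int(f-Pf)\,d\mu\Big|.$$
Let $\Phi$ be the vector of the $J=\binom{D+\ell}{D}$ monomials of degree at most $\ell$. We record three facts.

(i) If $\int\Phi\,d\mu=0$, then $\|\mu\|\le C\int|y-z|^\gamma\,d|\mu|(y)$ for every $z\in[0,1]^D$. This is Taylor's theorem.

(ii) If $\sum_i|\mu_i|\le bnP$ and $|\mu_i|(\mathcal X)\le b$ for all $i$, then $\mathbb E\|\sum_i\epsilon_i\mu_i\|\le4bnH_n$. Indeed, the measures $(\mu_i-\mu_i(\mathcal X)P)/(4bn)$ form an $n$-cube.

(iii) If $m\le n$, then $\sqrt m\,H_m\le2\sqrt n\,H_n$. To see this, replace each member $\sigma_i$ of an $m$-cube by $R=\lceil n/m\rceil$ copies of $\sigma_i/R$. The result is an $n$-cube. By Jensen's inequality, the expected norm decreases by a factor of at most $\sqrt{2R}$.

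**Lemma 16.** For $t\le3/4$, we have $\int r_t^\gamma\,dP\le C\sqrt{\lceil nt\rceil}\,H_n$.

*Proof.* By Vitali's covering lemma, there are points $z_i\in S$ with radii $s_i=r_t(z_i)>0$ such that the balls $B(z_i,s_i/12)$ are disjoint and the balls $B(z_i,s_i/4)$ cover $S\cap\{r_t>0\}$. If $B(z_i,s_i/2)$ meets $B(z_j,s_j/2)$, then $s_j/s_i\in[1/3,3]$, because $r_t$ is $1$-Lipschitz. Comparing volumes, each ball $B(z_i,s_i/2)$ meets at most $108^D$ others. These balls therefore split into $108^D+1$ pairwise disjoint families. Since $r_t\le5s_i/4$ on $B(z_i,s_i/4)$, one family satisfies
$$\sum_is_i^\gamma P(B(z_i,s_i/4))\ge c\int r_t^\gamma\,dP.$$

Fix a smooth $h\ge0$ that equals $1$ on $B(0,1/4)$ and is supported in the interior of $B(0,1/2)$. For this family, let $g_i=s_i^\gamma h((\cdot-z_i)/s_i)$. The supports are disjoint and $s_i\le\sqrt D$, so $\sum_i\eta_ig_i\in C\mathcal F_\gamma$ whenever all $|\eta_i|\le1$. Each $B(z_i,s_i/2)$ has mass less than $t$. Apply Lemma 13. ∎

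The next lemma is a capacity-constrained form of the maximum-determinant construction of barycentric spanners [3].

**Lemma 17 (Peeling).** Let $\nu\neq0$ be a finite nonnegative measure on $S$, and let $a>0$. There are a *layer* $\nu'\le\nu$ of mass $\min\{Ja,\nu(S)\}$ and signed *spanners* $\mu_1,\dots,\mu_J$ satisfying
$$|\mu_i|(S)\le1,\qquad a\sum_i|\mu_i|\le\nu',$$
such that every $x\in\operatorname{supp}(\nu-\nu')$ has $\Phi(x)=\sum_ic_i(x)\int\Phi\,d\mu_i$ with all $|c_i(x)|\le1$.

*Proof.* Let $J'$ be the dimension of the span of $\Phi(\operatorname{supp}\nu)$. Among $J'$-tuples with $|\mu_i|(S)\le1$ and $a\sum_i|\mu_i|\le\nu$, maximize the absolute determinant of the vectors $\int\Phi\,d\mu_i$ in that span. The maximum is attained and positive. Set the remaining spanners to zero. Choose any $\nu'$ of the required mass between $a\sum_i|\mu_i|$ and $\nu$.

Let $x\in\operatorname{supp}(\nu-\nu')$, and expand $\Phi(x)$ in the resulting basis. For small $\eta>0$, replacing $\mu_i$ by $(1-\eta)\mu_i+\eta\operatorname{sign}(c_i)\delta_x$ is feasible. This multiplies the determinant by $1-\eta+\eta|c_i|$, so $|c_i|\le1$. ∎

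**Lemma 18.** There are a finite decomposition $P=\sum_g\nu_g$ into *groups* of mass at most $J/n$, signed measures $\mu_{g,1},\dots,\mu_{g,J}$, and coefficients $c_{g,i}(x)\in[-1,1]$ such that $|\mu_{g,i}|(S)\le1$, $\sum_{g,i}|\mu_{g,i}|\le3nP$, and
$$\sum_g\int\Big\|\delta_x-\sum_ic_{g,i}(x)\mu_{g,i}\Big\|\,d\nu_g(x)\le CH_n.\tag{4}$$

*Proof.* Use Lemma 12 with an integer $L$ satisfying $\sqrt L\ge4\cdot14^\gamma$. Put $a_k=2^k/n$ for $k<k^*$, and $a_{k^*}=1/n$.

*Construction.* Start with $P^{(0)}=P$. At stage $k=0,\dots,k^*$, treat each level-$k$ cell $A$ as follows. Peel a *top layer* from $P^{(k)}|_A$ with $a=a_k$. Then peel further layers with $a=1/n$ until nothing remains. Each of these further layers is a group, and it is assigned the spanners of the layer immediately before it. Let $P^{(k+1)}$ be the sum of the top layers. At the end, $P^{(k^*+1)}$ forms one last group, whose spanners are zero.

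The groups sum to $P$. Spanners drawn from groups, or from the last top layer, have total variation measure at most $nP$. Those drawn from the other top layers contribute at most $\sum_{k<k^*}n2^{-k}P^{(k+1)}\le2nP$. This proves the bound on $\sum_{g,i}|\mu_{g,i}|$.

*All groups but the last.* Apply (i) at stage $k$, with $z$ the common value of $T_k$ on the cell. The contribution of these groups to (4) is at most
$$C\sum_k\int|x-T_kx|^\gamma\,d\tilde P^{(k)},\qquad \tilde P^{(k)}=P^{(k)}-P^{(k+1)}+\frac{P^{(k+1)}}{na_k}.$$
We have $\sum_{k\ge i}\tilde P^{(k)}\le4P^{(i)}$. Also, with $T_{-1}$ the identity,
$$|x-T_kx|^\gamma\le\sum_{i\le k}2^{\gamma(i+1)}|T_ix-T_{i-1}x|^\gamma.\tag{5}$$
So the contribution is at most $C\Sigma$, where
$$\Sigma=\sum_{i=0}^{k^*}2^{\gamma(i+1)}\int|T_ix-T_{i-1}x|^\gamma\,dP^{(i)}.$$

For $i\ge1$, the integrand is constant on each cell $A$ of level $i-1$, and
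$$P^{(i)}(A)\le J2^{i-1}/n\le J(2/L)^{i-1}P(A).$$
Moreover, $|T_ix-T_{i-1}x|\le2\cdot7^{i+1}r_{t_i}(x)$. Lemma 16 therefore gives
$$\Sigma\le C\sum_{i\ge0}14^{\gamma i}(2/L)^iL^{i/2}H_n\le CH_n .$$

*The last group.* Write $\nu=P^{(k^*+1)}$, and let $z$ be the constant value of $T_{k^*}$. Taylor expansion at $z$ gives
$$\|\delta_x\|\le C\sum_q|q(x)-Pq|+C|x-z|^\gamma+C\int|y-z|^\gamma\,dP(y),$$
where $q$ runs over the monomials in $\Phi$. We integrate each term against $\nu$.

- For the first, apply (ii) to the single measure $n\operatorname{sign}(q-Pq)\,\nu$. This gives $\int|q-Pq|\,d\nu\le CH_n$.
- By (5), the second contributes at most $C\Sigma$.
- By Lemmas 12 and 16, the third contributes at most $Cn^{-1}7^{\gamma k^*}\sqrt n\,H_n$. This is at most $CH_n$, since $7^{\gamma k^*}\le L^{k^*/2}\le\sqrt{Ln}$. ∎

**Completion of the proof.** Let $\Pi_s$ be a Poisson process with intensity $sP$, and put
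$$F(s)=\mathbb E\Big\|\sum_{X\in\Pi_s}\epsilon_X\delta_X\Big\|.$$
Discarding points independently of the signs can only decrease such an expectation, so $F$ is nondecreasing. For $X\sim P$, we have $F(s)\le s\,\mathbb E\|\delta_X\|\le2sF(1)$. Symmetrization, together with $\Pr[\mathrm{Poisson}(n)\ge n]\ge1/2$, gives
$$n\,\mathcal E_n(P)\le4F(n).\tag{6}$$

Split $\Pi_n$ into independent processes with intensities $n\nu_g$. Their sizes $N_g$ have means $m_g\le J$. Let $Y_j$ be the signed sum of the $j$th points of all groups with $N_g\ge j$. Then $F(n)\le\sum_j\mathbb E\|Y_j\|$, and we bound the summands in two ways.

First, replace each point mass in $Y_j$ by its combination of spanners. Since $\Pr[N_g\ge j]\le m_g$, inequality (4) bounds the expected error by $CnH_n$. By contraction and (ii), the replaced sum has expected norm at most
$$\sum_{i=1}^J\mathbb E\Big\|\sum_g\epsilon_g\mu_{g,i}\Big\|\le12JnH_n.$$
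Thus $\mathbb E\|Y_j\|\le CnH_n$ for every $j$.

Second, $\Pr[N_g\ge j]\le m_g^j/j!\le q_jm_g$, where $q_j=J^{j-1}/j!$. If $2Jq_j\le1$, then a Poisson process with intensity $2q_jn\nu_g$ is nonempty with probability at least $q_jm_g$. So $Y_j$ has the law of a signed sum over a subset of $\Pi_{2q_jn}$ chosen independently of the signs. Hence $\mathbb E\|Y_j\|\le F(2q_jn)$.

Choose $j_0=j_0(J)$ such that $2Jq_j\le1$ for all $j>j_0$ and $\sum_{j>j_0}\sqrt{2q_j}\le1/4$. The two bounds apply at every integer sample size $m\geq1$, so
$$F(m)\le CmH_m+\sum_{j>j_0}F(2q_jm).\tag{7}$$
Let $B=\sup_{0<s\le n}F(s)/\sqrt s$, which is finite. Monotonicity and $F(s)\le2sF(1)$ give $B\le2\max_{1\le m\le n}F(m)/\sqrt m$. By (7) and (iii),
$$B\le C\sqrt n\,H_n+B/2.$$
Hence $F(n)\le CnH_n$, and (6) completes the proof. ∎

## Appendix E: Proof of Theorem 8

**(a)** Let $\omega_D$ be the volume of the unit ball. If $\nu$ is supported on at most $n$ points, then
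$$W_p(\nu,P)\ge\int_0^\infty(1-n\omega_Dr^D)_+\,dr\ge\tfrac34(n\omega_D)^{-1/D}.\tag{8}$$

To bound $M_n(P)$, we use a series estimator and a negative Sobolev norm, in the manner of [21]. Expand functions in the orthonormal cosine basis, indexed by $k\in\mathbb N_0^D$, and put
$$\|h\|_{-1}^2=\sum_{k\ne0}\frac{h_k^2}{\pi^2|k|^2}.$$
For densities $q,q'\ge1/2$, the Benamou–Brenier formula [4], applied to their linear interpolation, gives $W_2^2(q,q')\le2\|q-q'\|_{-1}^2$.

Let $\tilde q$ have the empirical coefficients for $|k|\le N:=2(n/\omega_D)^{1/D}$, and zero coefficients otherwise. For $q\in\mathcal N(P)$, each empirical coefficient has variance at most $2/n$, and $\|q-1\|_{L^2}\le1$. Therefore, as $n\to\infty$,
$$\pi^2\,\mathbb E\|\tilde q-q\|_{-1}^2\le\frac2n\sum_{0<|k|\le N}|k|^{-2}+N^{-2}=\Big(\frac{2D}{D-2}+1+o(1)\Big)N^{-2}.$$
This is at most $8N^{-2}$ for large $n$. Project $\tilde q$ in $\|\cdot\|_{-1}$ onto the closed convex set $\mathcal N(P)$, which does not increase its error. The resulting estimator has $\mathbb EW_2^2\le16/(\pi N)^2$. Markov's inequality gives
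$$M_n(P)\le\frac8{\pi N}=\frac4\pi(\omega_D/n)^{1/D}.$$
Since $\omega_D^{2/D}\le2\pi e/D$, the ratio of (8) to this bound is at least $3D/(32e)\ge D/30$.

**(b)** Let $m=\lfloor D/4\rfloor$, and work in $\mathbb R^{4m}$. Let $V$ be a uniformly random subspace of dimension $2m$, and let $P_V$ be the standard Gaussian distribution on $V$. Every $Q\in\mathcal N(P_V)$ has $|dQ/dP_V-1|\le1$. Kantorovich duality and the Gaussian Poincaré inequality give $W_1(Q,P_V)\le1$. Hence $M_n(P_V)\le1$.

Let $U$ be the span of $n\le m$ samples from $P_V$. By rotation invariance, given the samples, $V$ is the sum of $U$ and a uniformly random $(2m-n)$-dimensional subspace of $U^\perp$. Let $V'$ be a conditionally independent copy of $V$, and put $s=\int\rho(x,V')^2\,dP_V(x)$. Then $s\le2m$ and
$$\mathbb Es=(2m-n)\,\frac{2m}{4m-n}\ge\frac{2m}3.$$
A centered Gaussian vector $Z$ satisfies $\mathbb E|Z|^4\le3(\mathbb E|Z|^2)^2$, and hence $\mathbb E|Z|\ge(\mathbb E|Z|^2/3)^{1/2}$. Therefore
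$$W_1(P_V,P_{V'})\ge\int\rho(x,V')\,dP_V(x)\ge\sqrt{s/3}\ge\frac s{\sqrt{6m}}.$$
Thus $\mathbb EW_1(P_V,P_{V'})\ge\sqrt m/4$. Any estimator has the same average error against $P_V$ as against $P_{V'}$. By the triangle inequality, that error is at least $\sqrt m/8$.

**(c)** Let $G$ be a $3$-regular graph on $m$ vertices with edge expansion at least a universal constant. Such graphs exist for infinitely many $m$ [14]. By the coarea formula, every $1$-Lipschitz function on $G$ has mean absolute deviation at most $C$ from its median. By the degree bound, the average distance from any vertex is at least $c\log m$.

Give $\mathcal X=G\times G$ the sum metric, so that $k=m^2$. Let $P$ be uniform on one of the $2m$ rows and columns, chosen uniformly at random. As in (b), $W_1(Q,P)\le C$ for all $Q\in\mathcal N(P)$, so $M_1(P)\le C$.

Given the single observation $(u,v)$, the row $G\times\{v\}$ and the column $\{u\}\times G$ are equally likely. The $1$-Lipschitz function $(a,b)\mapsto\rho_G(b,v)$ shows that their uniform distributions are at $W_1$ distance at least $c\log m$. The average error of any estimator is at least half of this distance. ∎
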